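# An elementary proof that counting knot colorings by a simple group is #P-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuperberg and Samperton proved that counting colorings of a knot by a conjugacy class of a finite nonabelian simple group is almost parsimoniously #P-complete. We give a short, self-contained proof of their full theorem. A pigeonhole argument replaces the Conway–Parker theorem, the classification of finite simple groups, and the theory of equivariant reversible circuits. The same construction proves their conjecture that the theorem holds for knots with trivial Alexander polynomial.

## 1. Introduction

Let $J$ be a group generated by a conjugacy class $E$, and let $K$ be an oriented knot. Write $\#Q(K;J,E)$ for the number of surjections $\pi_1(S^3\setminus K)\to J$ that send meridians into $E$, counted up to automorphisms of $J$ preserving $E$.

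Throughout, fix a finite nonabelian simple group $G$ and a nontrivial conjugacy class $C\subset G$. Put $\kappa=|C|$, and let $A$ be the group of automorphisms of $G$ preserving $C$. Note that $C$ generates $G$, and that $G$ is perfect and has trivial center.

**Theorem A** (Kuperberg–Samperton [KS21, Theorem 1.1]). *The invariant $\#Q(K;G,C)$, as a function of a knot diagram, is parsimoniously #P-complete. More precisely, from a 3-CNF formula $\Phi$ one can construct in polynomial time an oriented knot diagram $K$ such that:*

1. *$\#Q(K;G,C)$ is the number of satisfying assignments of $\Phi$;*
2. *every homomorphism $\pi_1(S^3\setminus K)\to G$ sending meridians into $C$ is surjective or has cyclic image;*
3. *$\#Q(K;J,E)=0$ for every noncyclic group $J$ generated by a conjugacy class $E$ with $|E|<|C|$.*

### Previous work

Krovi and Russell [KR] proved a non-parsimonious hardness result for links and certain classes in alternating groups. Samperton and Weiß [SW] treat all nonabelian finite targets, but under Turing reductions and for input groups that need not be knot groups.

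To my knowledge, the only previous proof of Theorem A is that of [KS21], a version of which appears in [Sa]. Refining work of Roberts and Venkatesh [RV], it shows that a certain braid action is very highly transitive. It uses:

- the Ellenberg–Venkatesh–Westerland refinement of the Conway–Parker theorem;
- reduced Schur multipliers and branched classifying spaces;
- the classification of finite simple groups, through 6-transitive groups;
- the Rubik groups and the "zombie" circuit model of [KS18].

### What is new

Our proof uses none of these tools. Beyond elementary facts about groups and braids, it needs only the Wirtinger presentation and the fact that #3SAT is #P-complete under parsimonious reductions [AB, Chapters 2 and 17]. A small addition gives the following result, conjectured at the end of [KS21].

**Theorem B.** *The knots in Theorem A can be chosen to have Alexander polynomial $1$.*

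Here is the idea. Two adjacent strands with opposite orientations and the same color can be pushed around other strands without disturbing them. This is a known way to compute with braids, due to Kitaev, Ogburn–Preskill [OP] and Mochon [Mo]. The difficulty is that a push has uncontrolled effects when the two colors differ.

The new step, Proposition 2, finds a nontrivial push that does nothing in that case, and nothing to colorings by smaller classes. Its proof is a count. Among $n$ pairs of strands, configurations with exactly one matching pair outnumber those with none by a factor proportional to $n$. On the other hand, a permutation group has fewer quotients isomorphic to $G$ than it has points.

From this push we build gates by the commutator method of Maurer–Rhodes [MR] and Barrington [Ba]. From [KS21] we keep two ideas: closing a pure braid with staggered cups and caps, and comparing the growth of $|E|^m$ with that of $|C|^m$.

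## 2. Preliminaries

### Coloring braids

Write $x^g=g^{-1}xg$. Braids are read upward and act on the right. A *row* is a sequence of strands, each with sign $+$ (oriented up) or $-$ (oriented down). For a conjugacy class $E$ of any group, an *$E$-state* assigns a color in $E$ to each strand.

A strand of color $x$ and sign $\pm$ has *flux* $x^{\pm1}$. The flux of a *bundle* of consecutive strands is the product of their fluxes, read from right to left. The Wirtinger relations give the following rule.

> **(W)** When a bundle passes under a bundle of flux $h$, its colors are conjugated by $h$ if it moves left, and by $h^{-1}$ if it moves right. The upper bundle is unchanged.

Thus pure braids permute the $E$-states. Their action on $C$-states commutes with $A$.

Call an $E$-state *small* if $|E|<\kappa$. The braid action depends only on the table of the operation $(x,y)\mapsto x^y$ on $E$. Up to isomorphism there is a finite number $D$ of such tables with $|E|<\kappa$. Keeping one of each, a row of $r$ strands has at most $D(\kappa-1)^r$ small states.

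A *pair* is a bundle of two strands of opposite signs. It is *neutral* if its flux is $1$, that is, if its two colors agree. A *push* of a pair $p$ is a pure braid in which $p$ travels as one bundle, possibly twisting, and which becomes trivial when $p$ is deleted.

By (W), a push does not change whether $p$ is neutral. If $p$ is neutral, it has no effect on the strands it passes over. In that case the push restores all other colors, and conjugates $p$ by an element that depends only on those colors.

A push of $p$ is **safe** if it fixes every small state and every $C$-state in which $p$ is not neutral. The safe pushes form a normal subgroup of the group of pushes of $p$.

### A group lemma

The following facts are standard; compare Hall [Ha]. Call homomorphisms $\phi,\psi:\Gamma\to G$ *equivalent* if $\psi=\alpha\circ\phi$ for some $\alpha\in\operatorname{Aut}(G)$.

**Lemma 1.** *Let $\phi:\Gamma\to G$ be a surjective homomorphism.*

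(a) *If each of finitely many normal subgroups of $\Gamma$ has nontrivial image under $\phi$, then $\phi$ maps their intersection onto $G$.*

(b) *If $\psi:\Gamma\to G$ is not equivalent to $\phi$, then $\phi(\ker\psi)\ne1$.*

(c) *A group of permutations of a nonempty finite set $\Omega$ has fewer than $|\Omega|$ pairwise inequivalent surjections onto $G$.*

*Proof.* (a) Each image is normal, hence equals $G$. If normal subgroups $N,N'$ both map onto $G$, then $\phi(N\cap N')\supseteq\phi([N,N'])=[G,G]=G$. Now use induction.

(b) Suppose $\ker\psi\le\ker\phi$. The first has index at most $|G|$ and the second has index $|G|$. So the kernels agree and $\psi$ is onto, which makes $\psi$ equivalent to $\phi$.

(c) Given $k$ such surjections, each maps the intersection of the kernels of the others onto $G$, by (a) and (b). Hence the group surjects onto $G^k$, and $|G|^k$ divides $|\Omega|!$. But the exponent of any prime in $|\Omega|!$ is less than $|\Omega|$. ∎

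## 3. A nontrivial safe push

**Proposition 2.** *There are a row $W$, a pair $p$ in $W$, a coloring $a=(a_1,\dots,a_\ell)\in C^\ell$ of the other strands, and a safe push $u$ of $p$ with the following properties. Every element of $C$ occurs in $a$. When $p$ is neutral and the other strands are colored by $a$, the push $u$ conjugates $p$ by a nontrivial element of $G$.*

*Proof.* Let $X=\{y^{-1}x: x,y\in C,\ x\ne y\}$ and $\xi=|X|$. Put $n=2\xi\kappa^{\kappa}$, and choose $m\ge n+\kappa$ so large that
$$D(\kappa-1)^{2n+m}\le \xi^n\kappa^m. \tag{1}$$
The row $W$ consists of $n+m$ bundles. Bundles $1,3,\dots,2n-1$ are pairs with signs $(+,-)$. The other $m$ bundles are single strands with sign $+$. Let $P$ be the pure braid group on these $n+m$ bundles.

**Step 1: homomorphisms to $G$.** The *flux vector* $x$ of a $C$-state lists the fluxes of its bundles. Thus $x_j\in X\cup\{1\}$ for a pair, and $x_j\in C$ for a single strand. By (W), $P$ acts on flux vectors.

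On a state with flux vector $x$, a braid $\beta\in P$ conjugates bundle $j$ by an element $\lambda_{x,j}(\beta)\in G$, defined as the ordered product of the conjugators given by (W). This product is unchanged by braid isotopy, since the combined flux of two bundles is unchanged when they cross. It satisfies
$$\lambda_{x,j}(\beta\gamma)=\lambda_{x,j}(\beta)\,\lambda_{x\beta,j}(\gamma).$$
So on the stabilizer of $x$, the map $\lambda_{x,j}$ is a homomorphism into the centralizer of $x_j$.

Let $F_i\trianglelefteq P$ be the kernel of deleting bundle $i$, and let $L=\bigcap_i F_i$ be the group of Brunnian braids. For $k\neq i$, let $t_{ik}\in F_i\cap F_k$ be the braid in which bundle $i$ travels over the intervening bundles, circles bundle $k$ (passing under it leftward), and returns over the intervening bundles. If $x_i=1$, then bundle $i$ affects no other bundle. Hence $F_i$ fixes $x$, and
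$$\lambda_{x,i}(t_{ik})=x_k. \tag{2}$$

Call a flux vector $x$ a *candidate* if exactly one entry $x_i$ equals $1$, and its last $\kappa$ entries list $C$ in a fixed order. Write $\lambda_x=\lambda_{x,i}$. The number of candidates is
$$n\,\xi^{n-1}\kappa^{m-\kappa}=2\xi^n\kappa^m. \tag{3}$$
By (2), $\lambda_x$ maps $F_i$ onto $G$ and is nontrivial on each normal subgroup $F_i\cap F_k$. Lemma 1(a) gives $\lambda_x(L)=G$.

**Step 2: telling the homomorphisms apart.**

*Claim. Let $M\le L$ be normal in $P$. Let $x$ be a candidate with $x_i=1$ and $\lambda_x(M)=G$, and let $y$ be a flux vector with $y_j=1$. If $\lambda_{y,j}=\alpha\circ\lambda_x$ on $M$ for some $\alpha\in\operatorname{Aut}(G)$, then $j=i$ and $y=\alpha(x)$.*

Let $\lambda:M\to G$ be this common surjection. For $\mu\in M$, equation (2) gives
$$\lambda(t_{ik}^{-1}\mu\, t_{ik})=\lambda(\mu)^{\alpha(x_k)}\quad(k\ne i),\qquad
\lambda(t_{jk}^{-1}\mu\, t_{jk})=\lambda(\mu)^{y_k}\quad(k\ne j). \tag{4}$$
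If $j=i$, then $y_k=\alpha(x_k)$ for all $k$, because $G$ has trivial center.

Suppose $j\ne i$. Bundle $j$ is a pair, so bundle $j+1$ is a single strand and $y_{j+1}\in C$. Let $k$ be one of the last $\kappa$ indices. The indices $i,k,j,j+1$ are distinct, and in $t_{ik}$ bundle $i$ passes over both or neither of the bundles $j,j+1$. So $t_{ik}$ commutes with $t_{j,j+1}$. By (4) and the triviality of the center, $\alpha(x_k)$ commutes with $y_{j+1}$. These elements $\alpha(x_k)$ generate $G$, so $y_{j+1}=1$. This contradiction proves the claim.

Taking $M=L$ shows that distinct candidates give inequivalent surjections $L\to G$. Indeed, an automorphism taking one candidate to another fixes $C$ pointwise, and so is the identity.

**Step 3: counting.** Let $\Omega$ be the disjoint union of the set of small states of $W$ and the set of flux vectors with no entry equal to $1$. The group $P$ acts on $\Omega$, and $|\Omega|\le 2\xi^n\kappa^m$ by (1). Let $M\trianglelefteq P$ consist of the elements of $L$ that act trivially on $\Omega$.

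By (3), there are at least $|\Omega|$ candidates. By Lemma 1(c), their surjections cannot all factor through the permutation group $L/M$. So some candidate $x$ has $\lambda_x(M)\ne1$, and hence $\lambda_x(M)=G$. Fix this $x$, and let $i$ be the index with $x_i=1$.

**Step 4: choosing $u$.** The group $M$ fixes every flux vector. It fixes those with no trivial entry by definition, and the others because $M\le L$. Hence every $\lambda_{y,j}$ is a homomorphism on $M$.

If $\lambda_{y,j}$ is equivalent to $\lambda_x$ on $M$, then it is onto. So $y_j$ is central, that is, $y_j=1$, and then $j=i$ by the claim. Lemma 1(a,b) therefore provides $u\in M$ with $\lambda_x(u)\ne1$ and
$$\lambda_{y,j}(u)=1\quad\text{unless } j=i \text{ and } y_i=1.$$

Let $p$ be bundle $i$. Since $u\in F_i$, it is a push of $p$. It fixes all small states because it lies in $M$. By the last display, it fixes all $C$-states in which $p$ is not neutral. So $u$ is safe. Take for $a$ the colors outside $p$ in any state with flux vector $x$. ∎

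Fix $W$, $a$ and $u$ from now on. They depend only on $(G,C)$, so they are constants of the reduction. We call $a$ the *key*. Only the identity of $A$ fixes it.

## 4. Gates

Let $p$ be a pair in an arbitrary row. A *key position* is a subsequence $I$ of $\ell$ strands outside $p$ whose signs match, in order, those of the strands carrying the key in $W$. Write $s_I$ for the colors of a state $s$ on $I$.

A *test* $T$ is a conjunction of the condition $s_I=a$, for one key position $I$, with any number of further conditions. Each further condition concerns the colors of at most three strands outside $p$.

For $g\in G$, a **$(T,g)$-gate** on $p$ is a safe push of $p$ that

- conjugates $p$ by $g$ in every $C$-state in which $p$ is neutral and $T$ holds;
- fixes every $C$-state whose $A$-orbit contains no state satisfying $T$.

**Lemma 3.** *Given the row, $p$, $T$ and $g$, one can construct a $(T,g)$-gate in polynomial time.*

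*Proof.* We use two kinds of pushes, each with a number of crossings at most linear in the length of the row.

For a strand $j$ outside $p$, let $t_j$ carry $p$ over the intervening strands, around $j$, and back. Choose the direction so that a neutral $p$ is conjugated by the color $s_j$.

Next, let $\rho$ be a braid that gathers $p$ and $I$ at the left end of the row, arranged as in $W$. The pair $p$ travels over all other strands, with a half twist if its signs are $(-,+)$. The strands of $I$ travel over the remaining strands without crossing each other. Then $u_I=\rho u\rho^{-1}$ is a safe push of $p$. When $p$ is neutral, $\rho$ changes no color on $p$ or $I$. So $u_I$ conjugates a neutral $p$ by an element that depends only on $s_I$, and this element is nontrivial when $s_I=a$.

*Tests with at most one further condition.* Let $S\supseteq I$ be the set of strands mentioned by $T$. Let $\Gamma$ be the free group on the symbols $u_I$ and $t_j$ for $j\in S$. Each $s\in C^S$ defines a homomorphism $\phi_s:\Gamma\to G$, sending a word to the element by which it conjugates a neutral $p$.

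Suppose $s_I=a$. Since $\phi_s(t_j)=s_j$, the map $\phi_s$ is onto, and $\phi_{s'}$ can be equivalent to it only if $s'$ lies in the orbit $As$. Also $\phi_s(u_I)\neq1$. Lemma 1(a,b) gives a word $w_s$ in the normal closure of $u_I$ such that
$$\phi_s(w_s)=g,\qquad \phi_{s'}(w_s)=1\quad\text{for all } s'\notin As. \tag{5}$$
Each $w_s$ represents a safe push. Distinct $s$ with $s_I=a$ lie in distinct $A$-orbits. So the product of the $w_s$, over all $s$ satisfying $T$, is a $(T,g)$-gate. Call these gates *basic*. Since $|S|\le\ell+3$, their words can be read from a fixed finite table.

*General tests.* Suppose $T$ and $T'$ use the same $I$. The commutator of a $(T,g)$-gate and a $(T',g')$-gate is a $(T\wedge T',[g,g'])$-gate. By $A$-equivariance, it suffices to check this when $p$ is neutral and $s_I=a$. There each gate conjugates $p$ by its own element if its test holds, and by $1$ otherwise, so the assertion follows.

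Fix $q$ such that every element of $G$ is a product of $q$ commutators. Split the $k$ further conditions of a test into two halves. A gate for the whole test is then a product of $4q$ gates, or inverses of gates, for the halves. Recursion gives a product of at most $(4q)^{\lceil\log_2k\rceil}$ basic gates and inverses. This is polynomial in $k$. ∎

## 5. Proof of Theorem A

The function $\#Q(K;G,C)$ is in #P: count the Wirtinger colorings that generate $G$ and are lexicographically least in their $A$-orbit. It remains to construct $K$ from $\Phi$.

Let $\Phi$ have $v$ variables, and put $r=2+2\ell+v$. Take a row of $2r$ strands with alternating signs. We will close a pure braid $\beta$ on this row with

- cups $(1,2),(3,4),\dots,(2r-1,2r)$ at the bottom;
- caps $(2,3),(4,5),\dots,(2r-2,2r-1)$ and $(1,2r)$ at the top.

Since $\beta$ is pure, the result is an oriented knot $K$. Call a state a *cup state*, or a *cap state*, if its colors agree across each cup, or each cap. Only constant states are both. By the Wirtinger presentation, homomorphisms sending meridians into a class $E$ correspond bijectively to cup $E$-states $s$ for which $s\beta$ is a cap state.

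Choose distinct $c,d\in C$ to represent false and true. For each $e\in C$, choose $g_e\in G$ with $c^{g_e}=e$. Encode an assignment $b\in\{c,d\}^v$ by the cup state
$$s(b)=(c,c,c,c,\ \underbrace{a_1,a_1,\dots,a_\ell,a_\ell}_{\text{first run}},\ \underbrace{a_1,a_1,\dots,a_\ell,a_\ell}_{\text{second run}},\ b_1,b_1,\dots,b_v,b_v).$$
A run contains a key position colored by $a$ wherever it is placed in the row, because each $a_j$ appears with both signs. We construct $\beta$ so that it takes $s(b)$ to a cap state whenever $b$ satisfies $\Phi$.

**The first gate.** Apply a gate to the pair $(2,3)$, with element $g_d$ and the test

> outside strands 2 and 3, the state agrees with $s(b)$ for some satisfying assignment $b$.

This is a test in the sense of Section 4. It needs one condition for each constant entry, one for each variable, and one for each clause. For satisfying $b$, the gate changes the first four entries of $s(b)$ to $(c,d,d,c)$.

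**The remaining gates.** These move the color $c$ from position $4$ to position $2r$. For $h=3,\dots,r$ in turn, the strands $2h-2,2h-1,2h$ carry colors of the form $(c,e,e)$. Call the first two of these strands the left pair, and the last two the right pair.

- If cup $h$ belongs to a run, then $e$ is known in advance. Apply a gate with element $g_e^{-1}$ to the right pair, then one with element $g_e$ to the left pair:
$$(c,e,e)\mapsto(c,c,c)\mapsto(e,e,c).$$
- If cup $h$ encodes a variable, apply a gate with element $g_d$ to the left pair, then one with element $g_d^{-1}$ to the right pair. A gate does nothing when its pair is not neutral, so
$$(c,c,c)\mapsto(d,d,c)\mapsto(d,d,c),\qquad (c,d,d)\mapsto(c,d,d)\mapsto(c,c,c).$$

Each of these gates has the test
$$s_1=c,\qquad s_2=d,\qquad s_I=a.$$
For $h\le\ell+2$, choose $I$ in the second run, on strands $2\ell+5,\dots,4\ell+4$. For $h>\ell+2$, choose $I$ in the first run, which by then occupies strands $4,\dots,2\ell+3$. In both cases the tested strands avoid the pair being pushed, and the test holds on the states we are following.

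Let $\beta$ be the product of all these gates, in order. By Lemma 3, it is constructed in polynomial time. For satisfying $b$, the state $s(b)\beta$ has the form
$$(c,d,d,e_3,e_3,\dots,e_r,e_r,c),$$
which is a cap state. By equivariance, the whole orbit $A\,s(b)$ gives colorings of $K$. They are surjective because the key generates $G$. Distinct satisfying assignments give distinct orbits, because only the identity fixes the key.

**There are no other nonconstant colorings.** Let $s$ be a cup $C$-state outside these orbits. A cup state is determined by its colors outside strands 2 and 3. So no state in $As$ passes the first test, and the first gate fixes $s$. Every remaining gate also fixes $s$, because $s_1=s_2$. Hence $s\beta=s$, and this is a cap state only if $s$ is constant. Constant states give homomorphisms with cyclic image. This proves (1) and (2).

Finally, every gate is safe, so $\beta$ fixes every small state. If $|E|<|C|$, then every $E$-coloring of $K$ is therefore constant and has cyclic image. This proves (3). ∎

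In particular, if $\Phi$ has $N$ satisfying assignments, then $K$ has exactly $|C|+|A|\,N$ colorings by $C$. Deciding whether a knot has a nonconstant $C$-coloring is therefore NP-complete.

## 6. Proof of Theorem B

Since $G$ is perfect, each surjection $\phi_s$ in the proof of Lemma 3 maps the third derived subgroup $\Gamma'''$ onto $G$. By Lemma 1(a), we may also require the words $w_s$ in (5) to lie in $\Gamma'''$. We show that this choice forces $\Delta_K=1$.

Fix $\zeta\in\mathbb C\setminus\{0,1\}$. The maps $z\mapsto\zeta z+(1-\zeta)x$, for $x\in\mathbb C$, form a conjugacy class $E_\zeta$ in the affine group of $\mathbb C$. Identify each map with its fixed point $x$. For a strand of color $x$ passing under one of color $y$, rule (W) becomes the linear rule
$$x\mapsto \zeta^{\pm1}x+(1-\zeta^{\pm1})y.$$
These equations are the rows of the Alexander matrix of the Wirtinger presentation, evaluated at $\zeta^{\pm1}$. The first minors of that matrix equal $\Delta_K$ up to units, and $\Delta_K$ is symmetric [CF, Chapters VIII and IX]. So $K$ has a nonconstant $E_\zeta$-coloring exactly when $\Delta_K(\zeta)=0$.

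Fix a pair $p$. In the vector space $V$ of $E_\zeta$-states, let $V_2$ be the hyperplane where $p$ is neutral. Let $V_1\subset V_2$ be the line where all colors outside $p$ are $0$. Pushes of $p$ preserve the flag $V_1\subset V_2\subset V$. They act trivially on $V_2/V_1$, and by scalars on the lines $V_1$ and $V/V_2$.

Commutators of pushes therefore act trivially on all three successive quotients. Linear maps with this property form a nilpotent group of class at most two. Hence every word in $\Gamma'''$ acts trivially on $V$.

The braid $\beta$ is a product of such words and their inverses, so it fixes every $E_\zeta$-state. As in Section 5, every $E_\zeta$-coloring of $K$ is then constant. Thus $\Delta_K$ has no root in $\mathbb C\setminus\{0,1\}$. Since $\Delta_K(1)=\pm1$, it is a unit of $\mathbb Z[t^{\pm1}]$. ∎
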